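\documentclass[a4paper,conference]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[cmex10]{amsmath}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{E_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rd}{\mathsf{r}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\begin{document}
\title{Polar Codes for the $m$-User MAC:\\ Polynomial Gap for Every Decoding Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the speed of polarization on the $m$-user multiple access channel (MAC) with binary inputs is bounded. Abbe and Telatar proved that their polar code approaches the uniform sum rate\footnote{As in \cite{at}, `uniform' refers to independent and uniformly distributed inputs. Entropies are measured in bits.} as the block length $n$ grows, with no estimate of the gap. It is shown here that (i) their synthetic MACs are on average within $mn^{-1/1087}$ bits of linear deterministic MACs, (ii) for each $\beta<1/2$, their code attains block error probability $2^{-n^\beta}$ at a gap of $O(m^2n^{-c})$, where $c>0$ depends neither on the channel nor on $m$, and (iii) the same bounds hold, with $c$ depending on $m$, for every way of interleaving the users in the successive decoder. The proofs combine the submodularity of entropy with the polynomial Freiman--Ruzsa theorem.
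\end{abstract}

\section{Introduction}
Ar{\i}kan's polar transform \cite{ari} turns $n$ uses of a binary input channel into $n$ synthetic channels, most of which are nearly perfect or nearly useless. Sending data on the former gives codes with complexity $O(n\log n)$ and block error probability $2^{-n^\beta}$ for any $\beta<1/2$ \cite{ari2}. The gap between their rate and the uniform mutual information is polynomially small in $n$ \cite{gx,hau}. At a fixed error probability it is $O(n^{-1/4.714})$ \cite{mhu}, and the constant was later lowered to $4.63$ \cite{sub}. Polynomial gaps are also known for prime alphabets \cite{gv,bgnrs}.

Polarization was extended to two-user MACs in \cite{2mac}, and to $m$ users by Abbe and Telatar \cite{at}. Each user applies the polar transform to its own bits. The receiver decodes the first bit of every user, then the second bit of every user, and so on; we call this the round-robin order. The synthetic MACs converge to linear deterministic MACs, and the main theorem of \cite{at} states that the resulting code has error probability at most $2^{-n^\beta}$ for large $n$ and reaches the uniform sum rate in the limit. Nasser and Telatar \cite{nt} extended this to arbitrary alphabets. These theorems do not say how large $n$ has to be, and we know of no polynomial bound for this code even when $m=2$.

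Later work changed the order of decoding. Ar{\i}kan \cite{mono}, for two sources, and Mahdavifar, El-Khamy, Lee and Kang \cite{melk}, for $m$ users, fix an order at a short length and replace each of its bits by a long run of bits of the same user. Each run is then a single-user polar code, and the whole uniform rate region can be approached. Fong and Tan \cite{ft} obtain the gap $O(mn^{-1/4.714})$ with a decoder that finishes one user before starting the next. Wang \cite{wang} brings the exponent close to the optimal $1/2$ with large kernels and rate splitting. All of these results reduce the MAC to single-user channels. They do not apply when the decoder keeps switching between users, as it does in \cite{at}.

In this paper, we bound the gap for all decoding orders. For the code of Abbe and Telatar we obtain an exponent that is independent of the number of users, so a block length polynomial in $m/\e$ suffices for a gap of $\e$. For an arbitrary order, which may change with $n$ and may be chosen with knowledge of the channel, we show that each user gets the rate that the chain rule assigns to it, up to a polynomially small error. To our knowledge, it was not known before that this error tends to zero for arbitrary orders. Our exponents are much smaller than those available for the special orders of \cite{ft,wang}, and we do not improve on those.

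The main outside ingredient is the theorem of Gowers, Green, Manners and Tao \cite{ggmt}, which was brought into polarization theory by Abbe, Sandon, Shashkov and Viazovska \cite{assv} in their work on Reed--Muller codes. We follow \cite{gx,ari2} in proving a rough form of polarization first and sharpening it afterwards.

\section{Decoding Orders for MACs}\label{cons}
Let $P$ be a MAC with binary inputs indexed by $\M:=\{1,\dots,m\}$ and an arbitrary output alphabet. For $J\subseteq\M$ put $I[J](P):=I(X[J];YX[J^c])$, so that $I[\M](P)$ is the uniform sum rate.

Let $n=2^l$ and $G_n=\bigl[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr]^{\otimes l}$. User $k$ holds independent uniform bits $U_0[k],\dots,U_{n-1}[k]$ and sends $X[k]^n=U[k]^nG_n$. The output is $Y^n$. The matrix $G_n$ is its own inverse and its entries are binomial coefficients modulo 2, so
$$U_i[k]=\sum_{p=0}^{n-1}\binom pi X_p[k].$$
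We write $U_i$ for the vector $U_i[\M]$, and $P_{(i)}$ for the MAC with input $U_i$ and output $(Y^n,U^{i-1})$.

\begin{definition}
A decoding order $\pi$ is a list $\tilde U_1,\dots,\tilde U_{mn}$ of the bits $U_i[k]$ in which the bits of each user appear by increasing $i$. The round-robin order is $U_0[1],\dots,U_0[m],U_1[1],\dots$.
\end{definition}
These are the monotone chain rules of \cite{mono}. Let $I_t$ and $Z_t$ be the mutual information and the Bhattacharyya parameter of the channel $\tilde U_t\to(Y^n,\tilde U^{t-1})$. The rate that $\pi$ assigns to user $k$ is
$$R_k(\pi):=\frac1n\sum_{t:\ \tilde U_t\text{ belongs to }k}I_t .$$
By the chain rule, these rates add up to $I[\M](P)$.

Let $\cF$ be the $\F_2$-space of linear forms in the $mn$ variables $X_p[k]$. For a subspace $V$, let $h(V)$ be the joint entropy of the forms in $V$ given $Y^n$. Then
\begin{equation}\label{sub}
\begin{gathered}
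h(A\cap B)+h(A+B)\le h(A)+h(B),\\
0\le h(B)-h(A)\le\dim B/A\quad\text{if }A\subseteq B.
\end{gathered}
\end{equation}
We write $[A,B]$ for the set of subspaces between $A$ and $B$.

\begin{definition}
A subspace is cyclic if it is invariant under the shift $X_p[k]\mapsto X_{p+1}[k]$, with $p$ taken modulo $n$. For $q$ dividing $n$ and $0\le c<q$, let $\cF_c$ consist of the forms that involve only positions $p\equiv c \pmod q$. A subspace $V$ is $q$-aligned if it is cyclic and $V=\bigoplus_c(V\cap\cF_c)$.
\end{definition}
Both properties are preserved by sums, intersections and orthogonal complements. A $q$-aligned subspace has dimension divisible by $q$, and it is $q'$-aligned whenever $q'$ divides $q$.

The prefix space with lengths $x_1,\dots,x_m$ is the span of the forms $U_i[k]$ with $i<x_k$. An example is
$$W_t:=\spn\{\tilde U_1,\dots,\tilde U_t\}.$$
If $W$ is a prefix space, $\fl W_q$ and $\ce W_q$ are obtained by rounding its lengths down and up to multiples of $q$.

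\begin{lemma}\label{prefix}
A prefix space with lengths $x_k$ is cyclic, and its orthogonal complement is the prefix space with lengths $n-x_k$. It is $q$-aligned if $q$ divides every $x_k$.
\end{lemma}
\begin{proof}
By Pascal's rule, and since $\binom ni\equiv\binom0i$ for $i<n$, the inverse shift maps $U_i[k]$ to $U_i[k]+U_{i-1}[k]$, where $U_{-1}[k]=0$. It thus acts on the forms of one user as a single Jordan block, whose invariant subspaces are exactly the prefixes. This gives the first two claims. For $0\le i<q$, Lucas' theorem gives
\begin{equation}\label{lucas}
\begin{gathered}
U_{jq+i}[k]=\sum_{c<q}\binom ci\xi_c[k,j],\\
\xi_c[k,j]:=\sum_{p<n/q}\binom pjX_{pq+c}[k]\in\cF_c .
\end{gathered}
\end{equation}
So these $q$ bits span the same space as the $q$ forms $\xi_c[k,j]$.
\end{proof}

We call the bits $U_{jq+i}[k]$, $0\le i<q$, a $q$-block. Suppose that the $q$-aligned prefix spaces $A\subseteq B$ differ by $K$ blocks, and let $\xi_c$ be the vector of the $K$ corresponding forms in $\cF_c$. The shift maps $\xi_c$ to $\xi_{c+1}$ for $c<q-1$. Hence every $q$-aligned $V\in[A,B]$ can be written as
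\begin{equation}\label{form}
V=A+\spn\{a\cdot\xi_c:\ a\in S,\ 0\le c<q\}
\end{equation}
for a subspace $S\subseteq\F_2^K$.

\subsection{Discussion}
For one user, the speed of polarization is obtained by showing that the average of a function such as $\sqrt{I_t(1-I_t)}$ contracts when $n$ doubles. This is false for two users. Suppose that the output reveals either $X[2]$ or $X[1]+X[2]$, each with probability one half, and says which. In the round-robin order the $I_t$ are $0,1$ when $n=1$, but $0,\frac12,\frac12,1$ when $n=2$. We therefore need a measure of progress that looks at all linear forms of the inputs.

Two further difficulties arise. The number of extremal MACs grows with $m$, so an exponent independent of $m$ calls for an entropy inequality that is free of the dimension. Also, under a general order the users do not reach the ends of their blocks together, so there is no recursion of the form $P\mapsto(P^-,P^+)$ to follow.

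\section{Preliminary Results}
Summary: Section \ref{spread} defines our measure of progress, the spread of a chain of subspaces. Section \ref{growth} shows that a cyclic subspace that is far from aligned creates spread. In Section \ref{speed} we iterate this and obtain rough polarization at polynomial speed, which is turned into a coding theorem, Theorem \ref{main}, in Section \ref{msol}.

\subsection{The spread of a chain}\label{spread}
For $\lambda\in[0,1]$, let $w(\lambda):=\min(\lambda,1-\lambda)$ and
$$d_\lambda(V):=h(V)-\lambda\dim V.$$
By \eqref{sub}, $d_\lambda$ is submodular. We omit $\lambda$ when it is fixed.

\begin{definition}
For $A\subseteq B$, let
\begin{align*}
\sigma_\lambda(A,B)&:=d_\lambda(A)-\min_{[A,B]}d_\lambda,\\
s_\lambda(A,B)&:=d_\lambda(A)+d_\lambda(B)-2\min_{[A,B]}d_\lambda .
\end{align*}
For a chain $\cC=(C_0\subseteq\dots\subseteq C_N)$, we define $\sigma_\lambda(\cC)$ and the spread $s_\lambda(\cC)$ by summing over the links $(C_{j-1},C_j)$.
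\end{definition}
Thus
\begin{equation}\label{two}
s(\cC)=2\sigma(\cC)+d(C_N)-d(C_0).
\end{equation}
For example, $(W_0,W_1,\dots,W_{mn})$ has spread $\sum_t|1-I_t-\lambda|$.

\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(a)] $s(A,B)\ge|d(B)-d(A)|$ and $\sigma(A,B)\le\lambda\dim B/A$.
\item[(b)] Refining a chain does not decrease $s$ or $\sigma$.
\item[(c)] $\sigma(A\cap C,B\cap C)\le\sigma(A,B)$ for every subspace $C$.
\item[(d)] If $\cC'$ and $\cC$ have the same ends and $C'_j\subseteq C_j$ for all $j$, then
$$s(\cC)\ge s(\cC')-2\lambda\sum_j\dim\,(C'_j\cap C_{j-1})/C'_{j-1}.$$
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from the definition and the monotonicity of $h$. For (b), let $V$ minimize $d$ on $[A,B]$ and let $C\in[A,B]$. The minima over $[A,C]$ and $[C,B]$ add up to at most $d(V\cap C)+d(V+C)\le d(V)+d(C)$.

For (c), let $V\in[A\cap C,B\cap C]$. Then $V+A\in[A,B]$ and $V\cap A=A\cap C$, so $d(A\cap C)-d(V)\le d(A)-d(V+A)$.

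For (d), split the link $(C'_{j-1},C'_j)$ at $C'_j\cap C_{j-1}$. Bound $\sigma$ of the lower part by (a). By (c), $\sigma$ of the upper part is at most $\sigma(C_{j-1},C_j)$. Now sum over $j$ and use \eqref{two}.
\end{proof}

{\it Duality:} the function $h^*(V):=h(V^\perp)+\dim V-h(\cF)$ also satisfies \eqref{sub}, and its spread obeys
$$s^*_{1-\lambda}(B^\perp,A^\perp)=s_\lambda(A,B).$$
Lemma \ref{basic} uses only \eqref{sub}, so it holds for $h^*$. Its consequences for $s$ therefore have duals, in which inclusions are reversed and the factor $\lambda$ becomes $1-\lambda$.

The next lemma isolates the part of a link on which progress has to be made.

\begin{lemma}\label{transfer}
Let $A\subseteq B$ be $q$-aligned and $0<\delta\le w(\lambda)$. There are $q$-aligned $V_1\subseteq V_2$ in $[A,B]$ such that, with $\Pi C:=(C\cap V_2)+V_1$, every chain $\cC$ from $A$ to $B$ satisfies
\begin{align*}
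s_\lambda(\cC)\ge{}&\tfrac12\bigl[s_{\lambda-\delta}(A,B)+s_{\lambda+\delta}(A,B)\bigr]\\
&+s_\lambda(\Pi\cC)-\delta\dim V_2/V_1 .
\end{align*}
\end{lemma}
\begin{proof}
The minimizers of a submodular function are closed under intersection. Let $V_1$ and $V_2$ be the smallest minimizers of $d_{\lambda-\delta}$ and $d_{\lambda+\delta}$ on $[A,B]$. Since
\begin{align*}
&d_{\lambda-\delta}(V_1\cap V_2)+d_{\lambda+\delta}(V_1+V_2)\\
&\quad\le d_{\lambda-\delta}(V_1)+d_{\lambda+\delta}(V_2)-2\delta\dim V_1/(V_1\cap V_2),
\end{align*}
we have $V_1\subseteq V_2$.

Let $V$ be either of them. The shift preserves $h$, $A$ and $B$, so $V$ is cyclic. Write $\cF_{\le c}=\cF_0+\dots+\cF_c$, and let $\tilde V_c$ be the projection of $V\cap\cF_{\le c}$ on $\cF_c$. Then $\tilde V=\bigoplus_c\tilde V_c$ lies in $[A,B]$ and has the dimension of $V$. By \eqref{sub} and the independence of the channel uses,
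\begin{align*}
&h(V\cap\cF_{\le c})-h(V\cap\cF_{\le c-1})\\
&\quad\ge h(\tilde V_c+\cF_{\le c-1})-h(\cF_{\le c-1})=h(\tilde V_c).
\end{align*}
Summing gives $h(\tilde V)\le h(V)$. So $\tilde V$ is a minimizer of the same dimension as the smallest one, and $V=\tilde V$ is $q$-aligned.

By Lemma \ref{basic}(c) and \eqref{two}, $s(\cC)\ge s(\cC\cap V_2)+d(B)-d(V_2)$. Dually, $s(\cC\cap V_2)\ge s(\Pi\cC)+d(A)-d(V_1)$. It remains to note that the average of $s_{\lambda\pm\delta}(A,B)$ equals
\[ d(A)+d(B)-d(V_1)-d(V_2)+\delta\dim V_2/V_1.\qedhere\]
\end{proof}

\subsection{Entropy growth on cyclic subspaces}\label{growth}
The Ruzsa distance between the laws of two independent $\F_2^\kappa$-valued random variables is
$$\rd[\xi;\xi']:=H(\xi+\xi')-\tfrac12H(\xi)-\tfrac12H(\xi').$$
It is nonnegative and satisfies the triangle inequality. The following is Theorem 1.8 of \cite{ggmt}.

\begin{thm}[Gowers, Green, Manners, Tao]\label{pfr}
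For any $\F_2^\kappa$-valued random variables $\xi,\xi'$, there is a subspace $G$ of $\F_2^\kappa$ whose uniform distribution $u_G$ satisfies
$$\rd[\xi;u_G]+\rd[\xi';u_G]\le11\,\rd[\xi;\xi'].$$
\end{thm}

Fix $q\ge2$ dividing $n$, and let $\|x\|$ be the distance from $x$ to $q\mathbb Z$. Put $\cF'=\bigoplus_{c<q/2}\cF_c$ and $\cF''=\bigoplus_{c\ge q/2}\cF_c$. For a subspace $W$, let $W^\flat=(W\cap\cF')\oplus(W\cap\cF'')$, and let $W^\sharp$ be the sum of the projections of $W$ on $\cF'$ and $\cF''$.

\begin{lemma}\label{grow}
Let $W$ be a cyclic subspace.
\begin{itemize}
\item[(a)] $s_\lambda(W^\flat,W,W^\sharp)\ge\frac1{14}w(\lambda)\dim W^\sharp/W^\flat$.
\item[(b)] If $[A,W]$ and $[W,B]$ each contain a $q$-aligned subspace, then $s_\lambda(A,W,B)\ge\frac1{13}w(\lambda)\|\dim W\|$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a basis $f_j+f'_j$, $1\le j\le\kappa$, of $W$ modulo $W^\flat$, with $f_j\in\cF'$ and $f'_j\in\cF''$. The $2\kappa$ forms $f_j,f'_j$ are then a basis of $W^\sharp$ modulo $W^\flat$. Let $\xi=(f_j)_j$, and let $\Upsilon$ consist of the forms in $W\cap\cF'$ and the outputs at the positions of $\cF'$. Define $\xi',\Upsilon'$ in the same way from $\cF''$. The two pairs are independent. Writing $\xi_y$ for the law of $\xi$ given $\Upsilon=y$, we have
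$$\Delta:=d(W)-\tfrac12\bigl[d(W^\flat)+d(W^\sharp)\bigr]=\E\,\rd[\xi_\Upsilon;\xi'_{\Upsilon'}].$$

We first pass to a conditional form of Theorem \ref{pfr}; a step of this kind also appears in \cite{assv}. If $G$ is the subspace that the theorem gives for $\xi_y,\xi'_{y'}$, the triangle inequality yields
\begin{align*}
&\E\,\rd[\xi_\Upsilon;u_G]+\E\,\rd[\xi'_{\Upsilon'};u_G]\\
&\quad\le\E\,\rd[\xi_\Upsilon;\xi'_{y'}]+\E\,\rd[\xi_y;\xi'_{\Upsilon'}]+11\,\rd[\xi_y;\xi'_{y'}].
\end{align*}
The right side has mean $13\Delta$ over $(y,y')$. Fix a $G$ for which the left side is at most $13\Delta$, and let $v=\kappa-\dim G$. Let $V$ be spanned by $W^\flat$ and the forms $a\cdot\xi$, $a\cdot\xi'$ with $a\in G^\perp$, so that $\dim V/W^\flat=2v$. For any law $\theta$ we have $2\rd[\theta;u_G]=2H(\theta\bmod G)+\dim G-H(\theta)$. Hence
\begin{align*}
26\Delta&\ge2h(V)-h(W^\flat)-h(W^\sharp)+2(\kappa-v)\\
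&=2d(V)-d(W^\flat)-d(W^\sharp)\\
&\qquad+2\lambda v+2(1-\lambda)(\kappa-v),
\end{align*}
and therefore
\begin{equation}\label{key}
26\Delta+s(W^\flat,W^\sharp)\ge2w(\lambda)\kappa .
\end{equation}
By Lemma \ref{basic}(a) and (b), $s(W^\flat,W,W^\sharp)$ is at least $2\Delta$ and at least $s(W^\flat,W^\sharp)$. With \eqref{key}, this proves (a).

In (b), the hypothesis gives $A\subseteq W^\flat$ and $W^\sharp\subseteq B$. Let $V_0$ minimize $d$ on $[W^\flat,W^\sharp]$. Then
\begin{align*}
s(A,W,B)&\ge2d(W)-d(V_0\cap W)-d(V_0+W)\\
&\ge d(W)-d(V_0)=\Delta+\tfrac12s(W^\flat,W^\sharp),
\end{align*}
which is at least $w(\lambda)\kappa/13$ by \eqref{key}.

It remains to bound $\kappa$. Since $W$ is cyclic, its projection on $j$ consecutive spaces $\cF_c$ has a dimension $\rho_1+\dots+\rho_j$ that depends only on $j$. Submodularity of rank shows that the integers $\rho_j$ are nonincreasing. Thus
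\begin{align*}
\kappa=\dim W^\sharp/W&=\sum_{j\le q/2}\rho_j-\sum_{j>q/2}\rho_j=\sum_{j=1}^q|\rho_j-\rho_{q/2}|\\
&\ge|\dim W-q\rho_{q/2}|\ge\|\dim W\|.\qedhere
\end{align*}
\end{proof}

\subsection{Convergence Speed}\label{speed}
{\it Convention:} a set $T\subseteq\{1,\dots,mn-1\}$ is completed by the two end points to $0=t_0<t_1<\dots<t_{|T|+1}=mn$. We write $\fl T_q$ for the chain of the spaces $\fl{W_{t_b}}_q$, and $\ce T_q$ for the chain of the spaces $\ce{W_{t_b}}_q$.

We show that passing to smaller blocks gains at least as much spread as a random step of the parameter $\lambda$.

\subsubsection{The round-robin order}
Let
$$\Psi_q(\lambda):=s_\lambda(W_0,W_{mq},W_{2mq},\dots,W_{mn}).$$

\begin{lemma}\label{rr}
For $q\ge2$ dividing $n$, $\lambda\in(0,1)$ and $\delta=\lambda(1-\lambda)/14$,
$$\Psi_{q/2}(\lambda)\ge\tfrac12\bigl[\Psi_q(\lambda-\delta)+\Psi_q(\lambda+\delta)\bigr].$$
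\end{lemma}
\begin{proof}
Consider a link $(A,B)$ of the coarser chain, and let $W$ be its midpoint in the finer one. The functions $c\mapsto\binom ci$ with $i<q/2$ span the functions of period $q/2$. So, by \eqref{lucas}, $W$ is spanned by $A$ and the forms $a\cdot(\xi_c+\xi_{c+q/2})$ with $a\in\F_2^m$ and $c<q/2$.

Take $V_1,V_2$ from Lemma \ref{transfer}, and let $S_1\subseteq S_2$ represent them as in \eqref{form}. Then $\Pi W$ is spanned by $V_1$ and the forms $a\cdot(\xi_c+\xi_{c+q/2})$ with $a\in S_2$. Hence $(\Pi W)^\flat=V_1$ and $(\Pi W)^\sharp=V_2$. Lemma \ref{grow}(a) gives $s(V_1,\Pi W,V_2)\ge\delta\dim V_2/V_1$. Apply Lemma \ref{transfer} to the chain $(A,W,B)$ and sum over the links.
\end{proof}

\subsubsection{Arbitrary orders}
Now $W_t$ need not be aligned at any intermediate time. We round it, and charge a price for each rounding. Define
$$\Phi_q(\lambda):=\max\bigl\{s_\lambda(\cC)-14\,w(\lambda)\,mq|T|\bigr\}.$$
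The maximum is over all $T$, with $\cC=\fl T_q$ if $\lambda<1/2$, with $\cC=\ce T_q$ if $\lambda>1/2$, and with either chain if $\lambda=1/2$. The dual of Lemma \ref{basic}(d) gives
$$s_\lambda(\fl T_q)\ge s_\lambda(\ce T_q)-2(1-\lambda)mq|T|.$$
So for every $\lambda$ there is a $T$ with
\begin{equation}\label{star}
s_\lambda(\fl T_q)\ge\Phi_q(\lambda)+12\,w(\lambda)\,mq|T|.
\end{equation}

Let $\gamma_m:=e^{-624m}/104$, and let $L_m$ be the least power of 2 that is at least $56m/\gamma_m$. The proof of the following lemma is in the Appendix.

\begin{lemma}\label{gen}
For any order, any $q\ge L_m$ dividing $n$, $\lambda\in(0,1)$ and $\delta=\gamma_m\lambda(1-\lambda)/2$,
$$\Phi_{q/L_m}(\lambda)\ge\tfrac12\bigl[\Phi_q(\lambda-\delta)+\Phi_q(\lambda+\delta)\bigr].$$
\end{lemma}

\subsubsection{Rough polarization}
We treat the two cases together, by setting
$$(\alpha,L):=\begin{cases}(1/14,\ 2)&\text{in the round-robin case,}\\(\gamma_m/2,\ L_m)&\text{in the general case.}\end{cases}$$
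The defect of a link is $D(A,B):=\frac12\dim B/A-s_{1/2}(A,B)$. If $V$ minimizes $d_{1/2}$ on $[A,B]$, then
\begin{equation}\label{defect}
\begin{split}
D(A,B)={}&\bigl[h(V)-h(A)\bigr]\\&+\bigl[\dim B/V-h(B)+h(V)\bigr].
\end{split}
\end{equation}
Both brackets are nonnegative. A small defect says that, given $A$ and $Y^n$, the forms in $V$ are almost known and the rest of $B$ is almost uniform.

\begin{thm}\label{rough}
Let $q=n/L^r$ be an integer and $\e=\frac12e^{-\alpha^2r/8}$. There is a set $T$ such that the defects of the links of $\fl T_q$ add up to at most $\e mn$. In the round-robin case $T$ consists of the multiples of $mq$. In the general case $q|T|\le\e n$.
\end{thm}
\begin{proof}
Let $\Lambda_0=1/2$ and $\Lambda_{j+1}=\Lambda_j\pm\alpha\Lambda_j(1-\Lambda_j)$, with independent fair signs. One step from $\lambda$ multiplies $\sqrt{\lambda(1-\lambda)}$ by $\sqrt{u^2-\alpha^2/4}$, where $u=1\pm\alpha(1-2\lambda)/2$. This factor is concave in $u$, so its mean is at most $\sqrt{1-\alpha^2/4}$. Hence $\E\sqrt{\Lambda_r(1-\Lambda_r)}\le\e$.

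Put $\eta=h(\cF)/(mn)$. Since $\E\Lambda_r=1/2$,
\begin{align*}
\E|\eta-\Lambda_r|&\ge\E(1-2\Lambda_r)(\eta-\Lambda_r)\\
&=\tfrac12-2\,\E\Lambda_r(1-\Lambda_r)\ge\tfrac12-\e .
\end{align*}
Both $\Psi_n(\lambda)$ and $\Phi_n(\lambda)$ are at least $s_\lambda(0,\cF)\ge mn|\eta-\lambda|$. Applying Lemma \ref{rr} $r$ times gives
$$\Psi_q(1/2)\ge\E\Psi_n(\Lambda_r)\ge mn(1/2-\e),$$
which is the round-robin claim. Lemma \ref{gen} gives the same bound for $\Phi_q(1/2)$. For the set $T$ of \eqref{star}, the sum of the defects then lies between $0$ and $\e mn-6mq|T|$.
\end{proof}

Taking $q=1$ gives a rate for the convergence to linear deterministic MACs proved in \cite{at}.

\begin{corol}\label{matroid}
There are binary matrices $A_i$ with $m$ columns such that the numbers
$$D_i:=H(A_iU_i|Y^nU^{i-1})+I(U_i;Y^nU^{i-1}|A_iU_i)$$
satisfy $\frac1n\sum_iD_i\le\frac m2n^{-1/1087}$. Moreover, for all $J\subseteq\M$,
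$$|I[J](P_{(i)})-\rank\,A_i[J]|\le D_i,$$
where $A_i[J]$ consists of the columns indexed by $J$.
\end{corol}
\begin{proof}
In the round-robin order, let the rows of $A_i$ span a minimizer of $d_{1/2}$ on $[W_{im},W_{(i+1)m}]$, modulo $W_{im}$. By \eqref{defect}, $D_i$ is the defect of this link. The first claim follows from Theorem \ref{rough} and $8\cdot14^2\ln2<1087$. For the second, write, for any MAC and any matrix $A$,
$$I[J]=I(AX;Y|X[J^c])+I(X;Y|AX,X[J^c]).$$
The first term lies between $\rank\,A[J]-H(AX|Y)$ and $\rank\,A[J]$. The second lies between $0$ and $I(X;Y|AX)$.
\end{proof}

\subsection{Comment: Relationship with canonical filtrations}
As $\lambda$ varies, the smallest minimizers of $d_\lambda$ on $[A,B]$ form a filtration of Harder--Narasimhan type. For entropies of linear forms, such a chain was used by Lalitha, Prakash, Vinodh, Kumar and Pradhan \cite{lal} in distributed computation, and the nesting argument in Lemma \ref{transfer} is standard for submodular functions. If $\lambda_1,\lambda_2,\dots$ are the slopes, on unit intervals, of the lower convex hull of the points $(\dim V,h(V))$, then $s_\lambda(A,B)=\sum_j|\lambda_j-\lambda|$. Our proofs do not use this description, but it explains the example of Section \ref{cons}. That MAC has slopes $\frac12,\frac12$, so the spread sees it as unpolarized from the start.

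\section{Main result: polar codes for every decoding order}\label{msol}
We now specify the code and bound its performance.

Fix $\beta\in(0,1/2)$ and an order $\pi$, and let
$$\cG:=\bigl\{t:\ Z_t\le2^{-n^\beta}/(mn)\bigr\}.$$
The bit $\tilde U_t$ carries data if $t\in\cG$. As in \cite{at}, the other bits are frozen to independent uniform values known to the receiver. The receiver treats the bits in the order $\pi$. It decides each data bit by maximum likelihood on the channel $\tilde U_t\to(Y^n,\tilde U^{t-1})$, with its earlier decisions in place of $\tilde U^{t-1}$. Let $R_k$ be the rate of user $k$ and $P_e(n)$ the block error probability.

\begin{thm}\label{main}
For every $\beta\in(0,1/2)$ there is a constant $C_\beta$ with the following property. For every $m\ge1$, every binary input MAC $P$ with $m$ users, every $n=2^l$ and every decoding order $\pi$, the above code satisfies $P_e(n)\le2^{-n^\beta}$ and
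$$\sum_{k=1}^m|R_k-R_k(\pi)|\le C_\beta\,m^2\,n^{-(1/2-\beta)^2/\mu}.$$
In particular, its sum rate is within this bound of $I[\M](P)$. One can take
\begin{itemize}
\item[(i)] $\mu=11000$ for the round-robin order, whatever $m$ is;
\item[(ii)] $\mu=320\gamma_m^{-2}\ln L_m=2^{O(m)}$ for all orders.
\end{itemize}
\end{thm}

For fixed $m$, encoding takes $O(n\log n)$ operations. Decoding takes $O(n\log n)$ operations in the round-robin order \cite{at} and $O(n^2)$ in any order \cite[Proposition 2]{ren}.

\begin{proof}[Proof of Theorem \ref{main}]
We use standard facts on binary input channels with uniform input \cite{ari,src}: the error probability is at most $Z$, extra outputs do not increase $Z$, and $Z^2\le1-I\le Z$. Considering the first wrong decision gives
$$P_e(n)\le\sum_{t\in\cG}Z_t\le2^{-n^\beta}.$$
Since $\sum_{t\in\cG}(1-I_t)\le1$, we also have
\begin{align}
n\sum_k|R_k-R_k(\pi)|&\le\sum_{t\notin\cG}I_t+\sum_{t\in\cG}(1-I_t)\notag\\
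&\le nI[\M](P)-|\cG|+2.\label{rates}
\end{align}
So it is enough to show that $\cG$ is large. For this we need a form of the bootstrapping step of \cite{ari2}, whose proof follows the present one.

\begin{lemma}\label{fine}
Let $q$ be a power of 2, $z\in(0,1]$ and $\nu\in(0,1/2)$. There is a set $\mathcal I\subseteq\{0,\dots,q-1\}$, missing at most a fraction $3z^{1/4}+q^{-2\nu^2}$ of the indices, with the following property. For every binary input channel with $Z\le z$ and every $i\in\mathcal I$, the $i$-th synthetic channel at length $q$ has $Z\le2^{-q^{1/2-\nu}}$.
\end{lemma}

Put $\nu=(1/2-\beta)/2$ and $r=\fl{\nu\log_Ln}$, and take $q,\e,T$ from Theorem \ref{rough}. Then $q\ge n^{1-\nu}$. In both cases $\mu\ge80\alpha^{-2}\ln L$, and therefore
\begin{equation}\label{par}
\e^{1/10}\le n^{-\nu/\mu},\qquad q^{-2\nu^2}\le n^{-\nu^2}.
\end{equation}
The sum in the theorem never exceeds $m$. So we may assume that $m\le n$, and that $n$ is large in terms of $\beta$. As $q^{1/2-\nu}\ge n^{\beta+\nu/2}$, we then have
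\begin{equation}\label{thr}
2^{-q^{1/2-\nu}}\le2^{-n^\beta}/(mn).
\end{equation}

In the round-robin case, each link of $\fl T_q$ consists of $K:=m$ blocks. In the general case, put $K:=\ce{\e^{-1/10}}$ and add to $T$ the time at which every $K$-th block is completed. Each link then has at most $K$ blocks, and $q|T|\le\e n+mn/K$. By Lemma \ref{basic}(b), the total defect is still at most $\e mn$.

Write $A_b=\fl{W_{t_b}}_q$, and let $V_b$ be the smallest minimizer of $d_{1/2}$ on $[A_{b-1},A_b]$. By \eqref{defect},
\begin{align*}
\dim V_b/A_{b-1}\ge{}&\dim A_b/A_{b-1}-h(A_b)+h(A_{b-1})\\&-D(A_{b-1},A_b).
\end{align*}
Since $mn-h(\cF)=nI[\M](P)$, summing gives
\begin{equation}\label{dims}
\sum_b\dim V_b/A_{b-1}\ge nI[\M](P)-\e mn.
\end{equation}
Call a link good if its defect is at most $\e^{4/5}q$. There are at most $\e^{1/5}mn/q$ other links, and they contribute at most $K\e^{1/5}mn$ to the left side of \eqref{dims}.

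Fix a good link $b$. The space $V_b$ is $q$-aligned, by the proof of Lemma \ref{transfer}. So it is given by a subspace $S$ as in \eqref{form}, and $\dim V_b/A_{b-1}=q\dim S$. Let $\Upsilon_c$ consist of the outputs at the positions $p\equiv c\pmod q$ and the forms $\xi_c[k,j]$ of the blocks in $A_{b-1}$. The pairs $(\xi_c,\Upsilon_c)$ are i.i.d. Hence, for every nonzero $a\in S$,
$$H(a\cdot\xi_c|\Upsilon_c)\le\bigl[h(V_b)-h(A_{b-1})\bigr]/q\le\e^{4/5},$$
and the channel $a\cdot\xi_c\to\Upsilon_c$ has $Z\le\e^{2/5}$. By \eqref{lucas}, the polar transform of $(a\cdot\xi_c)_{c<q}$ is the sequence
$$a^{(i)}:=\sum_{(k,j)}a_{k,j}\,U_{jq+i}[k],\qquad0\le i<q,$$
where $(k,j)$ runs over the blocks of the link. Take $\mathcal I$ from Lemma \ref{fine} with $z=\e^{2/5}$. For $i\in\mathcal I$, the channel
\begin{equation}\label{chan}
a^{(i)}\to\bigl(Y^n,\ A_{b-1},\ a^{(0)},\dots,a^{(i-1)}\bigr)
\end{equation}
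has Bhattacharyya parameter at most the left side of \eqref{thr}.

Fix $i\in\mathcal I$, and sort the blocks of the link by the time at which their $i$-th bit is decoded. By Gaussian elimination, exactly $\dim S$ blocks occur as the last block in the support of some nonzero $a\in S$. Let $\tilde U_t$ be the $i$-th bit of such a block. All other terms of $a^{(i)}$ are decoded before time $t$. So are all terms of $a^{(0)},\dots,a^{(i-1)}$, because each user's bits come by increasing index. If moreover $t>t_{b-1}$, then $A_{b-1}\subseteq W_{t-1}$, and comparison with \eqref{chan} shows that $t\in\cG$. Different pairs $(b,i)$ give different bits.

A bit of link $b$ with $t\le t_{b-1}$ lies in a block that is started but unfinished at time $t_{b-1}$, and each user has at most one such block. In the round-robin case there are no such bits. In the general case their total number is at most $mq|T|\le(\e m+m^2/K)n$.

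We subtract from \eqref{dims} the links that are not good, the indices outside $\mathcal I$, and these early bits. In both cases this leaves
$$\frac{|\cG|}n\ge I[\M](P)-8m^2\e^{1/10}-mq^{-2\nu^2}.$$
Both $\nu/\mu$ and $\nu^2$ are at least $(1/2-\beta)^2/\mu$, so the theorem follows from \eqref{rates} and \eqref{par}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fine}]
A uniform index is a string of $\log_2q$ fair signs. A plus step squares $Z$ and a minus step at most doubles it \cite{ari}. Thus a bound $Z\le2^{-y}$ evolves by $y\mapsto2y$ or $y\mapsto y-1$, starting from $y_0=-\log_2z$.

Extend the string to an infinite one. Let $g_u$ be the number of minus signs preceded by exactly $u$ plus signs, and let $\Sigma=\sum_{u\ge0}2^{-u}g_u$. If the index has $\rho$ plus signs, its final $y$ is at least $2^\rho(y_0-\Sigma)$. We have $\pp(g_u=x)=2^{-x-1}$, so convexity gives $\E2^{\Sigma/4}\le\E2^{g_0/2}<2$. By Markov's inequality, $\pp(\Sigma>y_0-1)\le3z^{1/4}$. By Hoeffding's inequality, $\pp(\rho<(1/2-\nu)\log_2q)\le q^{-2\nu^2}$. Let $\mathcal I$ be the set of indices whose final $y$ is at least $q^{1/2-\nu}$.
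\end{proof}

In \cite{at}, the receiver estimates at each stage a matrix times the input vector, and data are placed on a maximal set of independent columns of that matrix. The proof covers this description too. At index $i\in\mathcal I$ of a good link, take a basis of $S$ as the rows of the matrix, and freeze all other stages. By \eqref{chan}, each row is recovered from the output of the synthetic MAC with error probability at most $2^{-n^\beta}/(mn)$. So the error and sum rate bounds of part (i) hold for any choice of independent columns.

\section{Coding for the uniform rate region}
It is proved in \cite[Section IV]{melk} that for every point $Q$ on the dominant face of the uniform rate region, and every $n=2^l$, some order $\pi$ satisfies $|R_k(\pi)-Q_k|\le(m-1)/n$ for all $k$. There, $\pi$ serves as a base for a much longer code. Theorem \ref{main} shows that any such order can be used at length $n$ as it stands. Its code has error probability at most $2^{-n^\beta}$ and
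$$\sum_k|R_k-Q_k|\le(C_\beta+1)\,m^2\,n^{-(1/2-\beta)^2/\mu},$$
with $\mu$ as in part (ii). Polynomial gaps to these points can also be had by time sharing or rate splitting. What is new is that the order may be selected for its rates alone, since polarization puts no constraint on it.

\section{Discussion}
We have shown that the polar code of Abbe and Telatar has a polynomial gap to the uniform sum rate, with an exponent that does not depend on the number of users, and that every other decoding order polarizes at polynomial speed as well. If $P$ consists of $m$ parallel copies of one channel, the code splits into $m$ single-user polar codes. So the gap must in general grow at least linearly in $m$, and it cannot decay faster than polynomially in $n$ \cite{hau}.

The constants are far from practical. In the round-robin case they come mostly from the factor 11 in Theorem \ref{pfr}, and we do not know whether the single-user exponent holds for every $m$. For arbitrary orders, the exponential dependence on $m$ comes from the choice of $\tau$ in Lemma \ref{gain} below. Whether one exponent serves all orders and all $m$ is left open. We have also not addressed the efficient computation of the set $\cG$.

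\appendix
This appendix contains the proof of Lemma \ref{gen}. The obstacle is that a slow user may leave a block unfinished for a long time, so that no aligned subspace is near the chain. The following lemma deals with this by postponing such blocks.

\begin{lemma}\label{gain}
Let $\lambda\le1/2$, and let $\cC=(C_0,\dots,C_N)$ be a chain of cyclic subspaces with $\dim C_j/C_{j-1}=q/2$. Suppose there is a chain of $q$-aligned subspaces $\bar C_j\subseteq C_j$, with the same ends, such that $\dim C_j/\bar C_j\le mq$. Then
$$s_\lambda(\cC)\ge\gamma_m\lambda\dim C_N/C_0 .$$
\end{lemma}
\begin{proof}
Let $M=Nq/2$, and assume $M>0$. Any two chains in a vector space have a common adapted basis. So $C_N/C_0$ has a basis whose vectors $v$ carry integers $a(v)\le b(v)$, such that $C_j/C_0$ is spanned by those with $a(v)\le j$ and $\bar C_j/C_0$ by those with $b(v)\le j$. Let $g_\tau$ be the number of vectors with $b(v)-a(v)>\tau$. Then
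$$\sum_{\tau\ge0}g_\tau=\sum_j\dim C_j/\bar C_j\le2mM.$$
The sum of $1/\tau$ over $1\le\tau\le e^{624m}$ exceeds $624m$. Hence some $\tau$ in this range has $g:=g_\tau\le M/(312\tau)$.

Read indices below $0$ as $0$ and indices above $N$ as $N$. Define the cyclic subspaces $C'_j:=C_j\cap\bar C_{j+\tau}$ for $0\le j\le N$. The vector $v$ enters the chain $\cC'$ at index $\max(a(v),b(v)-\tau)$, so exactly $g$ vectors enter later than in $\cC$. Lemma \ref{basic}(d) gives
\begin{equation}\label{delay}
s(\cC)\ge s(\cC')-2\lambda g.
\end{equation}
Also, $\sum_j|\dim C'_j/C'_{j-1}-q/2|\le2g$. Using the inequality $\|x\|+\|y\|\ge q/2-|x-y-q/2|$, we get
$$2\sum_j\|\dim C'_j\|\ge M-2g.$$

By construction,
$$C'_{j-\tau}\subseteq\bar C_j\subseteq C'_j\subseteq\bar C_{j+\tau}\subseteq C'_{j+\tau}.$$
So Lemma \ref{grow}(b) gives $s(C'_{j-\tau},C'_j,C'_{j+\tau})\ge\lambda\|\dim C'_j\|/13$. By Lemma \ref{basic}(b), the left side is at most the total spread of the links of $\cC'$ between $j-\tau$ and $j+\tau$. Summing over $j$ counts each link at most $2\tau$ times, and so $s(\cC')\ge\lambda(M-2g)/(52\tau)$. With \eqref{delay},
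\[ s(\cC)\ge\lambda\Bigl(\frac M{52\tau}-3g\Bigr)\ge\frac{\lambda M}{104\tau}\ge\gamma_m\lambda M.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{gen}]
Write $\bar\Phi$ for the right side of the claim, $q'=q/L_m$ and $F_t=\fl{W_t}_{q'}$. Suppose first that $\lambda\le1/2$.

Let $T$ be the union of the two sets that \eqref{star} gives for $\lambda-\delta$ and $\lambda+\delta$. Since $w(\lambda\pm\delta)\ge\lambda/2$, Lemma \ref{basic}(b) yields
\begin{equation}\label{old}
\tfrac12\bigl[s_{\lambda-\delta}(\fl T_q)+s_{\lambda+\delta}(\fl T_q)\bigr]\ge\bar\Phi+3\lambda mq|T|.
\end{equation}

We first refine each link $(A_{b-1},A_b)$, where $A_b=\fl{W_{t_b}}_q$. Take $V_1,V_2,\Pi$ from Lemma \ref{transfer} and put $M_b=\dim V_2/V_1$. Go from $A_{b-1}$ to $F_{t_{b-1}}\cap A_b$ through prefix spaces, adding one $q'$-block at a time. Then continue to $A_b$ through the spaces $F_t\cap A_b$, $t_{b-1}\le t\le t_b$. The images under $\Pi$ are $q'$-aligned, and $\Pi$ does not increase codimensions. So their dimensions grow in steps of $0$ or $q'$.

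If $M_b>0$, we can therefore select a subchain $\cE_b=(B_0,\dots,B_N)$ from $A_{b-1}$ to $A_b$, with $N=2M_b/q$, whose images grow in steps of exactly $q/2$. Lemma \ref{gain} applies to $C_j=\Pi B_j$ and $\bar C_j=\Pi\fl{B_j}_q$. If $M_b=0$, take $\cE_b=(A_{b-1},A_b)$. In either case $s_\lambda(\Pi\cE_b)\ge\gamma_m\lambda M_b$. Put $M=\sum_bM_b$. Lemma \ref{transfer}, \eqref{old} and $\delta\le\gamma_m\lambda/2$ give
\begin{equation}\label{new}
\sum_bs_\lambda(\cE_b)\ge\bar\Phi+3\lambda mq|T|+\tfrac12\gamma_m\lambda M.
\end{equation}

We next move from these chains to the spaces $F_t$. Insert $F_{t_{b-1}}\cap A_b$ into $\cE_b$, which does not decrease $\sigma$. By Lemma \ref{basic}(a), the links below this space contribute at most $\lambda mq$ to $\sigma$, and nothing when $b=1$. The rest of the chain has the form $(F_t\cap A_b)$, where $t$ runs over $t_{b-1}$, $t_b$ and at most $2M_b/q$ times in between. By Lemma \ref{basic}(c), removing the intersection with $A_b$ does not decrease $\sigma$.

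Let $T'$ consist of $T$ and all these intermediate times, so that $|T'|\le|T|+2M/q$. We have shown that
$$\sigma_\lambda(\fl{T'}_{q'})\ge\sum_b\sigma_\lambda(\cE_b)-\lambda mq|T|.$$
The chains on both sides run from $0$ to $\cF$. Hence, by \eqref{two} and \eqref{new},
$$s_\lambda(\fl{T'}_{q'})\ge\bar\Phi+\lambda mq|T|+\tfrac12\gamma_m\lambda M.$$
The price of $T'$ in the definition of $\Phi_{q'}(\lambda)$ is
$$14\lambda mq'|T'|\le\frac{14}{L_m}\lambda mq|T|+\frac{28m}{L_m}\lambda M.$$
As $L_m\ge56m/\gamma_m$, we obtain $\Phi_{q'}(\lambda)\ge\bar\Phi$.

Finally, let $\lambda>1/2$. The argument above, including Lemma \ref{gain}, used $h$ only through \eqref{sub} and Lemmas \ref{transfer} and \ref{grow}(b). The statements of these two lemmas are unchanged when all subspaces are replaced by their orthogonal complements and $\lambda$ by $1-\lambda$. For Lemma \ref{transfer}, this uses $(C\cap V_2)+V_1=(C+V_1)\cap V_2$. So they hold for $h^*$. By Lemma \ref{prefix}, the spaces $W_{mn-t}^\perp$ come from a decoding order, and taking complements exchanges the two roundings. The function defined by $h^*$ and this order is thus $\Phi^*_q(\lambda)=\Phi_q(1-\lambda)$. The case already proved, applied to $\Phi^*$ at $1-\lambda$, gives the claim.
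\end{proof}

\end{document}
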